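\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Large Voronoi cells and Kendall's problem\\ for Coulomb gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Kendall's problem on the shape of large cells for the Voronoi tessellation of the Ginibre point process, and for that of a Coulomb gas in the bulk, in any dimension $d\geq2$, at any temperature and with a general potential. A cell of large volume is close to a ball centered at its nucleus. The same holds for every intrinsic volume of order at least $2$. In contrast with the Poisson case, it fails for the mean width, and in particular for the perimeter in the plane. We also find the exact logarithmic tails. For example, the typical Ginibre cell has area at least $v$ with probability $\exp(-4v^{2}+o(v^{2}))$. These results follow from a large deviation principle whose rate is the torsional rigidity of the Voronoi flower, and from a sharp isoperimetric inequality for this functional.
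\end{abstract}

\section{Introduction}

Let $d\geq 2$, and let $g$ be the fundamental solution of $-\Delta$ on $\R^{d}$, so that $g(x)=-\frac{1}{2\pi}\log|x|$ if $d=2$. Given $\beta>0$ and $Q:\R^{d}\to\R$, a Coulomb gas is a random configuration $X=(x_{1},\ldots,x_{n})$ with law
\begin{align}\label{gas}
\frac{1}{Z_{n}}e^{-\beta H(X)}dX,\qquad H(X)=\sum_{i<k}g(x_{i}-x_{k})+\sum_{i=1}^{n}V(x_{i}),
\end{align}
where $V(x)=L^{2}Q(x/L)$ and $L=n^{1/d}$. In these units neighboring points are at distance of order $1$. For $d=2$, $\beta=4\pi$ and $Q(x)=|x|^{2}/4$, \eqref{gas} is the eigenvalue law of a complex Gaussian matrix. Its limit as $n\to\infty$ is the \emph{Ginibre point process}, the stationary determinantal process of intensity $1$ with kernel $e^{\pi z\overline{w}-\pi|z|^{2}/2-\pi|w|^{2}/2}$.

\medskip The Voronoi cell of $x_{i}$, translated so that its nucleus is at the origin, is
\begin{align*}
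\mathcal{C}(x_{i})=\{y\in\R^{d}: |y|\leq|x_{i}+y-x_{k}| \mbox{ for all }k\}.
\end{align*}
Our question is what such a cell looks like when it is conditioned to be large. Questions of this type are known as \emph{Kendall's problem}. In the 1940s D.G.~Kendall conjectured that large cells of a Poisson line tessellation are nearly circular, and Kovalenko \cite{Ko} proved this. The works closest to ours are the following.
\begin{itemize}
\item Hug, Reitzner and Schneider \cite{HRS} solved Kendall's problem for the Voronoi tessellation of a Poisson process. If any one of the intrinsic volumes $V_{1},\ldots,V_{d}$ of the typical cell is large, then the cell is close to a ball. Hug and Schneider \cite{HS} developed a general theory for Poisson models, in which the limit shapes are the extremal bodies of an isoperimetric inequality.
\item The Ginibre--Voronoi tessellation was studied numerically by Le Ca\"er and Ho \cite{LH}, as a more regular alternative to the Poisson model. Goldman \cite{Go} gave formulas for the law of its typical cell, and bounded the moments of the area that lies far from the nucleus.
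\end{itemize}
The arguments of \cite{HRS,HS} depend on the independence and the explicit hole probabilities of a Poisson process. To our knowledge, the shape of the cells of large volume and the exact tail of the volume were not known for any Coulomb gas with $d\geq2$, including the Ginibre process. We obtain the following results.
\begin{itemize}
\item Theorem \ref{thm:ldp} is a large deviation principle for the rescaled typical cell.
\item Theorem \ref{thm:iso} is a sharp isoperimetric inequality for its rate function.
\item Theorem \ref{thm:kendall} shows that cells with large $V_{j}$, $2\leq j\leq d$, are nearly balls, and gives the tail of $V_{j}$.
\item Theorem \ref{thm:width} shows that cells with large $V_{1}$ are \emph{not} nearly balls.
\end{itemize}

\subsection{Geometric and potential theoretic background}

We write $B_{r}$ for the open ball of radius $r$ centered at $0$, $B$ for the closed unit ball, $\kappa_{d}$ for its volume, and $\av{\cdot}$ for the average over $\mathbb{S}^{d-1}$.

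\subsubsection*{Convex sets}
The following facts can be found in \cite{Sch}. Let $\cK$ be the space of compact convex sets containing $0$, with the Hausdorff metric. Let $h=h_{K}:\mathbb{S}^{d-1}\to[0,\infty)$ be the support function of $K\in\cK$. We normalize the intrinsic volumes by setting $s_{j}(K)=(V_{j}(K)/V_{j}(B))^{1/j}$. Thus $s_{d}$, $s_{d-1}$ and $s_{1}$ are the radii of the balls that have the same volume, surface area and mean width as $K$. One has
\begin{align}\label{sj}
s_{1}=\av{h},\qquad s_{2}^{2}=\av{h^{2}}-\frac{\av{|\nabla h|^{2}}}{d-1},\qquad s_{1}\geq s_{2}\geq\ldots\geq s_{d},
\end{align}
where $\nabla h$ is the spherical gradient. The last chain follows from the Alexandrov--Fenchel inequality. If $M=\max h=h(\theta_{0})$, then $h$ is $M$-Lipschitz for the Euclidean distance, and
\begin{align}\label{gradh}
h(\theta)\geq M\,\theta\cdot\theta_{0},\qquad h^{2}+|\nabla h|^{2}\leq M^{2}\quad\mbox{a.e.},
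\end{align}
because $M\theta_{0}$ and $h(\theta)\theta+\nabla h(\theta)$ belong to $K$. As in \cite{HRS}, the deviation of $K\neq\{0\}$ from a ball centered at $0$ is measured by
\begin{align*}
\vartheta(K)=\frac{\max h-\min h}{\max h+\min h}.
\end{align*}
All unbounded cells are identified with the point $\infty$ of the one-point compactification $\overline{\cK}$ of $\cK$. We set $s_{j}(\infty)=\infty$ and $\vartheta(\infty)=1$.

\subsubsection*{Torsional rigidity and balayage}
The torsional rigidity of a bounded open set $U$ is
\begin{align}\label{T}
T(U)=\sup_{u\in C_{c}^{\infty}(U)}\Big(2\int u-\int|\nabla u|^{2}\Big)=\sup_{0\neq u\in H_{0}^{1}(U)}\frac{(\int u)^{2}}{\int|\nabla u|^{2}},
\end{align}
with $T(\emptyset)=0$. It is increasing in $U$, additive over disjoint open sets and homogeneous of degree $d+2$, and $T(B_{1})=\frac{\kappa_{d}}{d(d+2)}$. Let $w\in H_{0}^{1}(U)$ be the \emph{torsion function}, which solves $-\Delta w=1$ in $U$, and extend it by zero. Then $T(U)=\int|\nabla w|^{2}$. Moreover $\Delta w+\mathbf{1}_{U}$ is a positive measure on $\partial U$, namely the balayage of the Lebesgue measure of $U$. Since points have zero capacity, removing a point from $U$ does not change $H^{1}_{0}(U)$.

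\subsubsection*{The Voronoi flower}
The flower of $K\in\cK$ is the open set
\begin{align*}
F(K)=\bigcup_{y\in K}\big(y+B_{|y|}\big)=\{r\theta:\theta\in\mathbb{S}^{d-1},\ 0<r<2h_{K}(\theta)\}.
\end{align*}
By the definition of a Voronoi cell,
\begin{align}\label{flower}
K\subset\mathcal{C}(x_{i})\quad\Longleftrightarrow\quad x_{i}+F(K)\mbox{ contains no point of }X.
\end{align}
We define $J(K)=T(F(K))$ and $J(\infty)=\infty$.

\section{Main results}

Let $\mu$ be the equilibrium measure of $Q$, the probability measure minimizing $\frac12\iint g(x-y)d\mu(x)d\mu(y)+\int Q\,d\mu$. We work near a bulk point, which we place at the origin.

\begin{assumption}\label{ass}
$Q\in C^{2}(\R^{d})$ and $Q(x)/\log|x|\to+\infty$ as $|x|\to\infty$. The measure $\mu$ has a bounded density, $0$ is an interior point of its support, and $\Delta Q(0)=1$.
\end{assumption}

Any positive value of $\Delta Q(0)$ can be reduced to $1$ by a dilation, which changes $\beta$ if $d\geq3$. The \emph{typical cell} $\cZ$ in the window $B_{\ell}$, $\ell\geq1$, is the random element of $\overline{\cK}$ with law
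\begin{align}\label{typical}
\PP(\cZ\in\mathcal{A})=\frac{\EE\,\#\{i:x_{i}\in B_{\ell},\ \mathcal{C}(x_{i})\in\mathcal{A}\}}{\EE\,\#\{i:x_{i}\in B_{\ell}\}}.
\end{align}
Our probabilistic statements hold in each of the following two settings.
\begin{itemize}
\item[(a)] $X$ has the law \eqref{gas}, where $\beta>0$ is fixed and $Q$ satisfies Assumption \ref{ass}. Here ``$R\to\infty$'' refers to any sequence of triples $(R,n,\ell)$ such that $R\to\infty$ and $R+\ell=o(n^{1/d})$. In particular, $R$ may grow arbitrarily slowly with $n$.
\item[(b)] $X$ is the Ginibre point process, $d=2$ and $\beta=4\pi$. Then \eqref{typical} does not depend on $\ell$, and $\cZ$ is the typical cell in the Palm sense.
\end{itemize}

\begin{theorem}\label{thm:ldp}
As $R\to\infty$, $\cZ/R$ satisfies a large deviation principle on $\overline{\cK}$ with speed $R^{d+2}$ and rate function $\frac{\beta}{2}J$. That is, for every Borel set $\mathcal{A}\subset\overline{\cK}$,
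\begin{align*}
-\frac{\beta}{2}\inf_{\mathcal{A}^{\circ}}J\leq\liminf_{R\to\infty}\frac{\log\PP(\cZ/R\in\mathcal{A})}{R^{d+2}}\leq\limsup_{R\to\infty}\frac{\log\PP(\cZ/R\in\mathcal{A})}{R^{d+2}}\leq-\frac{\beta}{2}\inf_{\overline{\mathcal{A}}}J.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:iso}
There is $c_{d}>0$ such that for all $K\in\cK$, $K\neq\{0\}$, and all $j\in\{2,\ldots,d\}$,
\begin{align*}
J(K)\geq\big(1+c_{d}\,\vartheta(K)^{\frac{d+3}{2}}\big)\,s_{j}(K)^{d+2}J(B).
\end{align*}
\end{theorem}

\begin{remark}
For a Poisson process the cost of a cell is the volume of its flower, which is bounded below by Jensen's inequality. Theorem \ref{thm:iso} cannot be deduced from that bound by symmetrization, because the ball \emph{maximizes} $T$ among sets of given volume.
\end{remark}

We can now state the solution of Kendall's problem.

\begin{theorem}\label{thm:kendall}
Let $j\in\{2,\ldots,d\}$ and $C_{\star}=\frac{\beta}{2}J(B)=\frac{2^{d+1}\kappa_{d}}{d(d+2)}\beta$. As $R\to\infty$,
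\begin{align*}
\PP\big(s_{j}(\cZ)\geq R\big)=\exp\big(-C_{\star}R^{d+2}+o(R^{d+2})\big).
\end{align*}
Moreover, for each fixed $\epsilon\in(0,1)$,
\begin{align*}
\PP\big(\vartheta(\cZ)\geq\epsilon\ \big|\ s_{j}(\cZ)\geq R\big)\leq\exp\big(-c_{d}C_{\star}\,\epsilon^{\frac{d+3}{2}}R^{d+2}+o(R^{d+2})\big).
\end{align*}
\end{theorem}

The restriction $j\geq2$ is necessary in every dimension.

\begin{theorem}\label{thm:width}
Let $J_{1}=\min\{J(K):s_{1}(K)\geq1\}$, and let $\mathcal{M}$ be the set of minimizers. Then $0<J_{1}<J(B)$, and $\mathcal{M}$ is a compact subset of $\cK$ that contains no ball, centered or not. As $R\to\infty$,
\begin{align*}
\PP\big(s_{1}(\cZ)\geq R\big)=\exp\big(-\tfrac{\beta}{2}J_{1}R^{d+2}+o(R^{d+2})\big),
\end{align*}
and conditionally on $s_{1}(\cZ)\geq R$ the distance from $\cZ/R$ to $\mathcal{M}$ tends to $0$ in probability. In particular, $\cZ/R$ stays away from the set of all balls.
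\end{theorem}

\subsection{Results for the Ginibre point process}

\begin{corollary}\label{cor}
Let $\cZ$ be the typical cell of the Ginibre point process of intensity $1$.

\smallskip\noindent(i) $\PP(\mathrm{area}(\cZ)\geq v)=\exp(-4v^{2}+o(v^{2}))$ as $v\to\infty$. Conditionally on this event, $\vartheta(\cZ)\to0$ in probability.

\smallskip\noindent(ii) $\PP(\mathrm{perimeter}(\cZ)\geq p)=\exp(-C'p^{4}+o(p^{4}))$ as $p\to\infty$, where $0<C'\leq\frac{\pi^{2}}{512}$. Conditionally on this event, $\cZ$ is not asymptotically circular.
\end{corollary}

This is the case $d=2$, $\beta=4\pi$ of Theorems \ref{thm:kendall} and \ref{thm:width}. The bound on $C'$ comes from a segment centered at $0$, whose flower consists of two disjoint disks. A circular cell would give the larger constant $\frac{1}{4\pi^{2}}$. We do not identify $\mathcal{M}$, even for $d=2$.

\subsubsection*{Related works and discussion}
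By \eqref{flower}, Theorem \ref{thm:ldp} is a statement about holes. Large holes in Coulomb systems were studied in physics by Jancovici, Lebowitz and Manificat \cite{JLM}. Adhikari and Reddy \cite{AR} expressed Ginibre hole probabilities in terms of balayage. For holes of macroscopic size in planar Coulomb gases, this description was extended to radial potentials by Adhikari \cite{A} and to general potentials by Charlier \cite{Ch}. Our lower bound uses the charge distribution found in these works, in which the missing mass is swept to the boundary of the hole. The largest nearest-neighbor distance in the Ginibre bulk, which is twice the largest inradius about a nucleus, is studied in \cite{Mo}.

Holes of size $R\ll n^{1/d}$ require a local law. Such laws were proved by a bootstrap on scales in \cite{Le,BBNY} for $d=2$, and down to the microscopic scale in all dimensions by Armstrong and Serfaty \cite{AS}. We need the exact constant in the exponent, so we prove a version suited to our purpose. It follows the screening and bootstrap strategy of \cite{Le,AS}, with a simpler screening step, and it uses Onsager's smearing of charges \cite{On}. The idea of deriving limit shapes from a stable isoperimetric inequality is that of \cite{HRS,HS}.

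\subsubsection*{Outline of the rest of the paper}
\begin{itemize}
\item Section \ref{sec:ldp} contains the proof of Theorem \ref{thm:ldp}.
\item Section \ref{sec:iso} contains the proof of Theorem \ref{thm:iso}.
\item Section \ref{sec:shapes} contains the proofs of Theorems \ref{thm:kendall} and \ref{thm:width}.
\end{itemize}

\section{Large deviations for the typical cell}\label{sec:ldp}

Until Subsection \ref{sub:end} we work in setting (a). Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d$, $\beta$ and $Q$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:J}
The map $J:\overline{\cK}\to[0,\infty]$ is continuous, and $J(K)<J(K')$ if $K,K'\in\cK$ and $K\subsetneq K'$.
\end{lemma}
\begin{proof}
The flower contains a ball of radius $\max h_{K}$, so
\begin{align}\label{coercive}
J(K)\geq T(B_{1})(\max h_{K})^{d+2}.
\end{align}
This gives continuity at $\infty$. A compact subset of $F(K)$ lies in $F(K')$ for all $K'$ near $K$, so $J$ is lower semicontinuous by \eqref{T}.

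For upper semicontinuity it suffices to show that $\lim_{s\downarrow0}J(K+sB)\leq J(K)$. The torsion functions of the sets $F(K+sB)$, $s\leq 1$, are bounded in $H^{1}\cap L^{\infty}$. A weak limit $w$ as $s\downarrow 0$ satisfies $2\int w-\int|\nabla w|^{2}\geq\lim J(K+sB)$, and it vanishes outside the compact set
\begin{align}\label{AK}
A_{K}=\{r\theta:0\leq r\leq2h_{K}(\theta)\}.
\end{align}
For $t<1$, the function $w(\cdot/t)$ is supported in $tA_{K}\subset F(K)\cup\{0\}$. Cutting it off near $0$, which has zero capacity, shows that it belongs to $H_{0}^{1}(F(K))$. Now let $t\uparrow1$.

Finally, if $K\subsetneq K'$, then $\{r\theta:2h_{K}(\theta)<r<2h_{K'}(\theta)\}$ is a nonempty open subset of $F(K')$ disjoint from $F(K)$.
\end{proof}

Let $m(x)$ be the density of $\mu$ at $x/L$, so that $\int m=n$. The measure $\mu$ has compact support, and for a suitable constant the function $\zeta_{1}=g*\mu+Q-\mathrm{const}$ is nonnegative and vanishes on that support. These are Frostman's conditions \cite[Chapter 2]{Se}, which hold everywhere because $\zeta_{1}$ is continuous. Hence
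\begin{align*}
V+g*m=\mathrm{const}+\zeta,\qquad\zeta(x)=L^{2}\zeta_{1}(x/L),\qquad\int e^{-\beta\zeta}\leq Cn.
\end{align*}
Fix $c_{0}>0$ such that $\zeta=0$ and $m=\Delta Q(\cdot/L)\in[\frac12,2]$ on $B_{2c_{0}L}$. Let $|z|\leq c_{0}L$ and write $D_{r}=z+B_{r}$. All estimates below are uniform in $z$.

Let $\eta=\mathbf{1}_{B}/\kappa_{d}$. For a set $I$ of indices put $\rho_{I}=\sum_{i\in I}\eta(\cdot-x_{i})$, and let $\rho=\rho_{\{1,\ldots,n\}}$. Define
\begin{align*}
\Phi=g*(\rho-m),\qquad\cE(r)=\int_{D_{r}}|\nabla\Phi|^{2},\qquad\cG_{r}=\{\cE(4r)<(4r)^{d+1}\}.
\end{align*}
Then $\Phi\in C^{1}$ and $\Delta\Phi=m-\rho$. Thus, for compactly supported Lipschitz functions $\xi$,
\begin{align}\label{parts}
\int\xi\rho=\int\xi m+\int\nabla\xi\cdot\nabla\Phi.
\end{align}
Take $r\geq4$ and a cutoff $\xi$ that equals $1$ on $D_{3r+2}$ and vanishes outside $D_{4r}$. The Cauchy--Schwarz inequality gives
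\begin{align}\label{count}
\#\{i:x_{i}\in D_{3r+1}\}\leq Cr^{d}\qquad\mbox{on }\cG_{r}.
\end{align}
For a bounded, compactly supported function $\tau$ with $\int\tau=0$, let
\begin{align*}
\|\tau\|^{2}=\int\tau\,(g*\tau)=\int|\nabla g*\tau|^{2}.
\end{align*}
If $|\int\psi\tau|\leq A\|\nabla\psi\|_{L^{2}}$ for all $\psi\in C^{1}$, then $\|\tau\|\leq A$, as one sees by taking $\psi=g*\tau$.

\begin{lemma}\label{lem:global}
For $n\geq2$ and $t>0$, $\PP(\int_{\R^{d}}|\nabla\Phi|^{2}\geq t)\leq\exp(-\frac{\beta}{2}t+Cn\log n)$.
\end{lemma}
\begin{proof}
Up to an additive constant, $H=W+\sum_{i}\zeta(x_{i})$, where
\begin{align*}
W=\sum_{i<k}g(x_{i}-x_{k})-\sum_{i}g*m(x_{i})+\frac12\int m\,(g*m).
\end{align*}
Since $g$ is superharmonic, $g*\eta*\eta\leq g*\eta\leq g$. Since $m$ is bounded, $g*m\leq g*m*\eta+C$. Therefore $W\geq\frac12\|\rho-m\|^{2}-Cn$. The integral of $e^{-\beta(W+\sum\zeta(x_{i}))}$ over the event in question is thus at most $e^{-\beta t/2+Cn}(Cn)^{n}$.

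For independent points with density $m/n$, all the $\zeta(x_{i})$ vanish and the mean of $W$ is $-\frac{1}{2n}\int m\,(g*m)\leq Cn\log n$. By Jensen's inequality, the integral over all configurations is at least $e^{-Cn\log n}$.
\end{proof}

\subsection{A local law with the exact constant}

In the next two lemmas, $4\leq r\leq c_{0}L/4$ and $I=I(X)=\{i:x_{i}\in D_{3r}\}$. The first lemma compares two events by resampling the points with indices in $I$.

\begin{lemma}[Resampling]\label{lem:resample}
Let $\mathcal{A}\subset\cG_{r}$ and $\mathcal{B}$ be events, and let $a\in\R$. Suppose that for each $X\in\mathcal{A}$ there are probability densities $f_{i}\leq r$, $i\in I$, with the following properties.
\begin{itemize}
\item[(i)] The function $\tau=\sum_{i\in I}f_{i}-\rho_{I}$ vanishes outside $D_{2r}$, and $\int\Phi\tau+\frac12\|\tau\|^{2}\leq a$.
\item[(ii)] If the $x_{i}$, $i\in I$, are replaced by independent points with densities $f_{i}$, the resulting configuration $Y$ lies in $\mathcal{B}$ almost surely.
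\end{itemize}
Then $\PP(\mathcal{A})\leq\exp(\beta a+Cr^{d}\log r)\,\PP(\mathcal{B})$.
\end{lemma}
\begin{proof}
Fix $X\in\mathcal{A}$, write $X'=(x_{k})_{k\notin I}$, and set
\begin{align*}
\mathcal{H}(f)=\frac12\int f\,(g*f)+\int\Big(V+\sum_{k\notin I}g(\cdot-x_{k})\Big)f+H(X').
\end{align*}
Superharmonicity of $g$, and the bound $V*\eta\leq V+C$ on $D_{3r}$, give $\mathcal{H}(\rho_{I})\leq H(X)+C|I|$. On $D_{2r}$ we have $V=\mathrm{const}-g*m$, and $g(\cdot-x_{k})=g*\eta(\cdot-x_{k})$ for $k\notin I$. Since $\int\tau=0$, it follows that
\begin{align*}
\mathcal{H}(\rho_{I}+\tau)-\mathcal{H}(\rho_{I})=\int\Phi\tau+\frac12\|\tau\|^{2}\leq a.
\end{align*}
Each $f_{i}$ vanishes outside $D_{3r+1}$, so $\int f_{i}\,(g*f_{i})\geq-C\log r$. Using \eqref{count}, we obtain
\begin{align*}
\EE_{Y}H(Y)=\mathcal{H}(\rho_{I}+\tau)-\frac12\sum_{i\in I}\int f_{i}\,(g*f_{i})\leq H(X)+a+Cr^{d}\log r.
\end{align*}
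By Jensen's inequality, (ii) and the bound $f_{i}\leq r$,
\begin{align*}
e^{-\beta H(X)}\leq e^{\beta a+Cr^{d}\log r}\int_{(D_{3r+1})^{I}}\mathbf{1}_{\mathcal{B}}(y,X')\,e^{-\beta H(y,X')}dy.
\end{align*}
The densities $f_{i}$ no longer appear. Integrate this inequality over the $X\in\mathcal{A}$ with a given value of $I$. The variables $x_{i}$, $i\in I$, contribute at most $|D_{3r}|^{|I|}\leq e^{Cr^{d}\log r}$. Hence
\begin{align*}
\PP(\mathcal{A}\cap\{I(X)=I\})\leq e^{\beta a+Cr^{d}\log r}\,\PP(\mathcal{B}\cap\mathcal{B}_{I}),
\end{align*}
where $\mathcal{B}_{I}$ is the event that $D_{3r+1}$ contains at most $Cr^{d}$ points, including all those indexed by $I$. A configuration lies in at most $2^{Cr^{d}}$ of the events $\mathcal{B}_{I}$. Summing over $I$ proves the lemma.
\end{proof}

The second lemma constructs a change of charge that nearly switches off the field in $D_{r}$. Let $\chi(x)=\min\{1,(2-|x-z|/r)_{+}\}$.

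\begin{lemma}[Screening]\label{lem:screen}
Let $\delta\in(0,\frac14)$, let $r\geq r_{0}(\delta)$, and let $X\in\cG_{r}$. There is a function $\tau_{0}$, vanishing outside $D_{2r}$ and of integral zero, such that $0\leq\rho_{I}+\tau_{0}\leq\rho_{I}+3$ everywhere, $\rho_{I}+\tau_{0}=m$ on $D_{r/2}$, and
\begin{align}\label{screen}
\Big|\int\psi\tau_{0}+\int\chi\nabla\Phi\cdot\nabla\psi\Big|\leq C\delta\,\cE(2r)^{1/2}\|\nabla\psi\|_{L^{2}(D_{2r})}\qquad\mbox{for all }\psi\in C^{1}.
\end{align}
\end{lemma}
\begin{proof}
Let $q=\nabla\chi\cdot\nabla\Phi$. Then $\|q\|_{L^{2}}\leq\cE(2r)^{1/2}/r$, and so $\|q\|_{L^{1}}\leq Cr^{d-1/2}$. We move $q$ slightly inwards and smooth it, defining $\tilde q$ by
\begin{align*}
\int\psi\tilde q=\frac{1}{|D_{r}|}\int_{D_{r}}\int\psi\big((1-\delta)x+\delta y\big)q(x)\,dx\,dy.
\end{align*}
The function $\tilde q$ is supported in $\{(1-2\delta)r\leq|x-z|\leq(2-\delta)r\}$, where $\chi m\geq\delta/2$. Also $|\tilde q|\leq\|q\|_{L^{1}}/|B_{\delta r}|\leq C\delta^{-d}r^{-1/2}$, which is at most $\delta/2$ for large $r$.

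Set $\tau_{0}=\chi(m-\rho)+\tilde q$. Since $\rho=\rho_{I}$ on $D_{2r}$, we have $\rho_{I}+\tau_{0}=(1-\chi)\rho_{I}+\chi m+\tilde q$. This gives the pointwise claims. By \eqref{parts} with $\xi=\chi\psi$,
\begin{align*}
\int\psi\tau_{0}+\int\chi\nabla\Phi\cdot\nabla\psi=\int\psi(\tilde q-q).
\end{align*}
For $y\in D_{r}$ we have $\psi((1-\delta)x+\delta y)-\psi(x)=\int_{0}^{\delta}\nabla\psi((1-s)x+sy)\cdot(y-x)\,ds$. As a function of $x$, this has norm at most $C\delta r\|\nabla\psi\|_{L^{2}(D_{2r})}$ in $L^{2}(D_{2r})$. Together with the bound on $\|q\|_{L^{2}}$, this proves \eqref{screen}. Taking $\psi=1$ gives $\int\tau_{0}=0$.
\end{proof}

\begin{proposition}\label{prop:local}
For each $\epsilon>0$ there is $r_{1}$ such that, for all $r\geq r_{1}$ and all $n\geq2$,
\begin{align*}
\PP\big(\cE(r)\geq r^{d+1}\big)\leq\exp\big(-(1-\epsilon)\tfrac{\beta}{2}r^{d+1}\big).
\end{align*}
Moreover, each moment of $N_{z}=\#\{i:x_{i}\in D_{1}\}$ is bounded uniformly in $n$ and $z$.
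\end{proposition}
\begin{proof}
Denote the probability by $p(r)$. Suppose first that $r\leq c_{0}L/4$. On $\cG_{r}$, \eqref{screen} gives
\begin{align*}
\int\Phi\tau_{0}\leq-\int\chi|\nabla\Phi|^{2}+C\delta\,\cE(2r),\qquad\|\tau_{0}\|\leq\|\chi\nabla\Phi\|_{L^{2}}+C\delta\,\cE(2r)^{1/2}.
\end{align*}
Since $\chi-\frac12\chi^{2}\geq\frac12\mathbf{1}_{D_{r}}$, we get
\begin{align*}
\int\Phi\tau_{0}+\frac12\|\tau_{0}\|^{2}\leq-\frac12\cE(r)+C\delta r^{d+1}.
\end{align*}
Apply Lemma \ref{lem:resample} with $\mathcal{A}=\cG_{r}\cap\{\cE(r)\geq r^{d+1}\}$, with $\mathcal{B}$ the sure event, and with $f_{i}=(\rho_{I}+\tau_{0})/|I|$. Note that $I\neq\emptyset$, because $|I|=\int(\rho_{I}+\tau_{0})\geq\int_{D_{r/2}}m$. We find
\begin{align*}
p(r)\leq p(4r)+\exp\big(-\beta(\tfrac12-C\delta)r^{d+1}+Cr^{d}\log r\big).
\end{align*}
If $r>c_{0}L/4$, then $n\leq Cr^{d}$, and Lemma \ref{lem:global} gives the same bound without the term $p(4r)$. Choose $\delta$ small in terms of $\epsilon$, and sum over the scales $r,4r,16r,\ldots$. This proves the first claim.

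By \eqref{parts}, $N_{z}\leq C+C\cE(3)^{1/2}$. Since $\PP(\cE(3)\geq t)\leq p(t^{1/(d+1)})$ for large $t$, the second claim follows.
\end{proof}

\subsection{Upper and lower bounds}

From now on $|z|\leq\ell$. As $R\to\infty$, we then have $m=1+o(1)$ uniformly on $D_{AR}$, for each fixed $A$.

\begin{lemma}[Upper bound]\label{lem:upper}
Let $a>0$, and let $\mathcal{U}_{z}(a)$ be the event that $J(\mathcal{C}(x_{i})/R)\geq a$ for some $x_{i}\in D_{1}$. Then $\PP(\mathcal{U}_{z}(a))\leq\exp(-\frac{\beta}{2}aR^{d+2}+o(R^{d+2}))$.
\end{lemma}
\begin{proof}
Choose $b$ with $T(B_{b})\geq a$. By \eqref{coercive}, the inequality $J(\mathcal{C}(x_{i})/R)\geq a$ holds if and only if $(\mathcal{C}(x_{i})/R)\cap bB$ belongs to
\begin{align*}
\cK_{a}=\{K\in\cK:K\subset bB,\ J(K)\geq a\}.
\end{align*}
This set is compact by Lemma \ref{lem:J}. Fix $\epsilon\in(0,a/2)$. By \eqref{T} and compactness, there are $s>0$ and finitely many functions $u\in C_{c}^{\infty}(B_{2b})$ with $2\int u-\int|\nabla u|^{2}\geq a-\epsilon$ such that, for each $K\in\cK_{a}$, the flower $F(K)$ contains the $s$-neighborhood of the support of one of them.

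Suppose that $\mathcal{U}_{z}(a)$ occurs and that $R>1/s$. Take the corresponding $x_{i}$ and $u$, and let $\xi(x)=R^{2}u((x-x_{i})/R)$. By \eqref{flower}, $\xi\rho=0$. So \eqref{parts} gives $\int\xi m=-\int\nabla\xi\cdot\nabla\Phi$, and therefore
\begin{align*}
\cE(2bR+1)\geq2\int\xi m-\int|\nabla\xi|^{2}\geq(a-2\epsilon)R^{d+2}
\end{align*}
for large $R$. Define $r$ by $r^{d+1}=(a-2\epsilon)R^{d+2}$. Then $r\geq2bR+1$ for large $R$, so $\cE(r)\geq r^{d+1}$. Apply Proposition \ref{prop:local} and let $\epsilon\to0$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $K\in\cK$, and let $\mathcal{L}_{z}(K)$ be the event that $RK\subset\mathcal{C}(x_{i})$ for some $x_{i}\in D_{1}$. Then $\PP(\mathcal{L}_{z}(K))\geq\exp(-\frac{\beta}{2}J(K)R^{d+2}+o(R^{d+2}))$.
\end{lemma}
\begin{proof}
Fix $s>0$. The open set $U=F(K+sB)\cup\{0\}$ contains the compact set $A_{K}$ of \eqref{AK}. Mollifying the torsion function of $U$, we obtain $w\in C_{c}^{\infty}(\R^{d})$ such that
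\begin{align*}
1+\Delta w\geq0,\qquad1+\Delta w=0\mbox{ near }A_{K},\qquad\int|\nabla w|^{2}\leq J(K+sB).
\end{align*}
Let $\varphi(x)=R^{2}w((x-z)/R)$. Take $r=AR$, with $A$ fixed and so large that $\varphi$ is supported in $D_{r/4}$. For $X\in\cG_{r}$, let $\tau_{0}$ be given by Lemma \ref{lem:screen} with $\delta=\frac18$, and set
\begin{align*}
\tau=\tau_{0}+\Delta\varphi+e,\qquad e=(m-1)\Delta\varphi+\eta(\cdot-z)-\alpha\mathbf{1}_{D_{r/2}\setminus D_{r/4}},
\end{align*}
where $\alpha$ is chosen so that $\int e=0$. Then $\alpha=o(1)$ and $\|e\|_{L^{2}}=o(R^{d/2})$. By \eqref{screen}, and by Poincar\'e's inequality for the term $e$,
\begin{align*}
\Big|\int\psi\tau\Big|\leq\big(J(K+sB)^{1/2}+o(1)\big)R^{\frac{d+2}{2}}\|\nabla\psi\|_{L^{2}(D_{2r})}\qquad\mbox{for all }\psi\in C^{1}.
\end{align*}
Since $\cE(2r)=O(R^{d+1})$, we conclude that, uniformly on $\cG_{r}$,
\begin{align*}
\int\Phi\tau+\frac12\|\tau\|^{2}\leq\Big(\frac12J(K+sB)+o(1)\Big)R^{d+2}.
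\end{align*}

The function $f=\rho_{I}+\tau-\eta(\cdot-z)$ equals $m(1+\Delta\varphi)$ on $D_{r/4}$, equals $m-\alpha$ on $D_{r/2}\setminus D_{r/4}$, and equals $\rho_{I}+\tau_{0}$ elsewhere. For large $R$ it is therefore nonnegative, and it vanishes within distance $2$ of $z+RA_{K}$. Its integral is $|I|-1>0$. Give one index of $I$ the density $\eta(\cdot-z)$, and give all the others the density $f/(|I|-1)$. By \eqref{flower}, the resampled configuration lies in $\mathcal{L}_{z}(K)$ almost surely.

Apply Lemma \ref{lem:resample} with $\mathcal{A}=\cG_{r}$ and $\mathcal{B}=\mathcal{L}_{z}(K)$. By Proposition \ref{prop:local}, $\PP(\cG_{r})\geq\frac12$ for large $R$. This proves the claim with $J(K+sB)$ in place of $J(K)$. Let $s\to0$ and use Lemma \ref{lem:J}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ldp}}\label{sub:end}

We first transfer the estimates to setting (b). The correlation functions of the finite Ginibre ensembles converge pointwise to those of the Ginibre process, and they are bounded by $1$ by Hadamard's inequality. By inclusion--exclusion and dominated convergence, the restrictions of these processes to any bounded set converge in total variation. For fixed $R$, the events $\mathcal{U}_{z}(a)$ and $\mathcal{L}_{z}(K)$ depend only on the points in a bounded set. For $\mathcal{U}_{z}(a)$, this follows from the truncation by $bB$ in the proof of Lemma \ref{lem:upper}. Since $n$ may be arbitrarily large compared with $R$, Lemmas \ref{lem:upper} and \ref{lem:lower} hold in setting (b). So do the moment bounds for $N_{z}$, by Fatou's lemma.

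The window $B_{\ell}$ is covered by at most $C\ell^{d}$ unit balls with centers in $B_{\ell}$, and it contains at least $c\ell^{d}$ disjoint unit balls. The denominator of \eqref{typical} is therefore at most $C\ell^{d}$. By Lemma \ref{lem:lower} with $K=\{0\}$, it is at least $\ell^{d}\exp(-o(R^{d+2}))$. For each $p>1$, H\"older's inequality gives $\EE[N_{z}\mathbf{1}_{\mathcal{U}_{z}(a)}]\leq C_{p}\PP(\mathcal{U}_{z}(a))^{1-1/p}$. Since $p$ is arbitrary, the two lemmas yield
\begin{align}
\PP\big(J(\cZ/R)\geq a\big)&\leq\exp\big(-\tfrac{\beta}{2}aR^{d+2}+o(R^{d+2})\big),\label{up}\\
\PP\big(\cZ/R\supset K\big)&\geq\exp\big(-\tfrac{\beta}{2}J(K)R^{d+2}+o(R^{d+2})\big),\label{low}
\end{align}
with the convention that $\infty\supset K$.

The upper bound in Theorem \ref{thm:ldp} follows from \eqref{up}. For the lower bound, let $K\in\mathcal{A}^{\circ}\cap\cK$. The set $\{K'\in\overline{\cK}:K'\supset K\}\setminus\mathcal{A}^{\circ}$ is compact, so by Lemma \ref{lem:J} the infimum of $J$ over it is strictly larger than $J(K)$. By \eqref{up}, its probability is negligible compared with the right-hand side of \eqref{low}. Hence $\PP(\cZ/R\in\mathcal{A})\geq\exp(-\frac{\beta}{2}J(K)R^{d+2}+o(R^{d+2}))$. \qed

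\section{The isoperimetric inequality}\label{sec:iso}

By \eqref{sj}, it suffices to prove Theorem \ref{thm:iso} for $j=2$. By continuity and scaling, we may assume that $h=h_{K}>0$ and $\av{h^{2}}=1$. Throughout this section,
\begin{align*}
U=\tfrac12F(K)=\{r\theta:0<r<h(\theta)\},\qquad t=\frac{J(K)}{J(B)}=\frac{T(U)}{T(B_{1})},\qquad G=\av{|\nabla h|^{2}}.
\end{align*}
By \eqref{sj}, $G\leq d-1$ and
\begin{align}\label{s2}
s_{2}^{d+2}=\Big(1-\frac{G}{d-1}\Big)^{\frac{d+2}{2}}\leq e^{-\gamma G},\qquad\mbox{where }\gamma=\frac{d+2}{2(d-1)}.
\end{align}
The main step is the following bound.

\begin{proposition}\label{prop:iso}
Either $t\geq(1+\gamma G)^{-1}$, or $d=3$ and $t\geq(1+10^{-4})s_{2}^{5}$.
\end{proposition}

\subsection{A family of test functions}

For constant $\lambda$, the next lemma is a variant of the method of similar level lines of P\'olya and Szeg\H{o} \cite{PS}.

\begin{lemma}\label{lem:test}
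Let $\lambda$ be a positive $C^{1}$ function on $[\min h,\max h]$, assumed constant if $d=2$. Then
\begin{align*}
t\geq\frac{\av{\lambda(h)h^{\frac{d+2}{2}}}^{2}}{\av{\lambda(h)^{2}+b(h)|\nabla h|^{2}}},\qquad b(h)=\frac{d+2}{2d}\,\frac{\lambda(h)^{2}}{h^{2}}+\frac{2\lambda'(h)^{2}}{d(d-2)},
\end{align*}
where the last term is omitted if $d=2$.
\end{lemma}
\begin{proof}
Let $u(r\theta)=\psi(r,h(\theta))$, where $\psi(r,h)=\lambda(h)h^{-\frac{d+2}{2}}(h^{2}-r^{2})$. This function is bounded and vanishes for $r=h(\theta)$. Its gradient is $O(1/r)$, and is bounded if $d=2$. Hence $u\in H_{0}^{1}(U)$. We have
\begin{align*}
\int_{0}^{h}\psi\,r^{d-1}dr=\frac{2\lambda h^{\frac{d+2}{2}}}{d(d+2)},\qquad\int_{0}^{h}(\partial_{r}\psi)^{2}r^{d-1}dr=\frac{4\lambda^{2}}{d+2}.
\end{align*}
With $x=r/h$,
\begin{align*}
\partial_{h}\psi=h^{-\frac{d-2}{2}}\Big(\lambda'\,(1-x^{2})+\frac{\lambda}{h}\cdot\frac{(d+2)x^{2}-(d-2)}{2}\Big).
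\end{align*}
For $d\geq3$, the two polynomials in $x$ are orthogonal in $L^{2}((0,1),x^{d-3}dx)$, and their squared norms are $\frac{8}{(d-2)d(d+2)}$ and $\frac2d$. For $d=2$ only the second one is present, and its squared norm is again $\frac2d$. Thus $\int_{0}^{h}(\partial_{h}\psi)^{2}r^{d-3}dr=\frac{4}{d+2}b(h)$. Since $|\nabla u|^{2}=(\partial_{r}\psi)^{2}+r^{-2}(\partial_{h}\psi)^{2}|\nabla h|^{2}$, the claim follows from \eqref{T}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:iso}}

\subsubsection*{The case $d\geq4$}
For any $d\geq3$, Lemma \ref{lem:test} with $\lambda(h)=h$ gives
\begin{align}\label{linear}
t\geq\frac{\av{h^{\frac{d+4}{2}}}^{2}}{1+\frac{d}{2(d-2)}G}.
\end{align}
The numerator is at least $1$ by Jensen's inequality, and $\frac{d}{2(d-2)}\leq\gamma$ when $d\geq4$.

\subsubsection*{The case $d=2$}
By approximation we may assume that $h$ is smooth. We use the inequality of Payne and Weinberger \cite{PW}. In integral form, it states that a bounded, smooth, simply connected plane domain $\Omega$ with area $A$ and perimeter $P$ satisfies
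\begin{align*}
T(\Omega)\geq\int_{0}^{A}\frac{a^{2}\,da}{P^{2}-4\pi A+4\pi a}.
\end{align*}
For $\Omega=U\cup\{0\}$ we have $A=\pi$ and $P=2\pi\av{\sqrt{h^{2}+h'^{2}}}\leq2\pi\sqrt{1+G}$. Since $T(B_{1})=\pi/8$, we obtain
\begin{align*}
t\geq\int_{0}^{1}\frac{2x\,dx}{1+G/x}\geq\frac{1}{1+2G},
\end{align*}
by Jensen's inequality for the probability measure $2x\,dx$. This is the claim, as $\gamma=2$.

\subsubsection*{The case $d=3$}
Here $\gamma=\frac54$, while \eqref{linear} only provides the coefficient $\frac32$. Let
\begin{align*}
p(x)=x^{7/2}-1-\tfrac74(x^{2}-1),\qquad\mbox{so that}\qquad\av{h^{7/2}}=1+\av{p(h)}.
\end{align*}
The function $p$ is nonnegative, decreases on $[0,1]$ and increases on $[1,\infty)$. Taylor's formula in the variable $x^{2}$ gives $p(x)\geq\frac{21}{32}(1-x^{2})^{2}\geq\frac76(1-x)^{2}$ for $x\in[\frac13,1]$.

\medskip\noindent\underline{Case I: $\av{p(h)}\geq0.006$.} The maximum of $(1+\frac32G)(1-\frac G2)^{5/2}$ over $[0,2]$ is attained at $G=\frac{2}{21}$, and equals $\frac87(\frac{20}{21})^{5/2}<1.0117$. Since $1.006^{2}>1.012$, \eqref{linear} gives $t\geq(1+10^{-4})s_{2}^{5}$.

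\medskip\noindent\underline{Case II: $\av{p(h)}<0.006$.} We first show that $\frac13<h<\frac54$. For uniform $\theta\in\mathbb{S}^{2}$ and fixed $\theta_{0}$, the variable $\theta\cdot\theta_{0}$ is uniform on $[-1,1]$, and $|\theta-\theta_{0}|$ has density $x/2$ on $[0,2]$. If $\max h\geq\frac54$, then \eqref{gradh} gives
\begin{align*}
\av{p(h)}\geq\frac25\int_{1}^{5/4}p(x)\,dx>0.0063,
\end{align*}
which is excluded. If $h(\theta_{0})\leq\frac13$ for some $\theta_{0}$, then $h(\theta)\leq\frac13+\frac54|\theta-\theta_{0}|$, and so
\begin{align*}
\av{p(h)}\geq\frac76\int_{0}^{8/15}\Big(\frac23-\frac{5x}{4}\Big)^{2}\frac x2\,dx=\frac{112}{18225}>0.0061,
\end{align*}
which is also excluded.

We now use Lemma \ref{lem:test} with $\lambda(h)=h(5-h)/4$. In terms of $y=1-h\in(-\frac14,\frac23)$,
\begin{align*}
b-\frac54=-\frac{1}{24}+\frac{11}{12}y+\frac{7}{32}y^{2},\qquad|\nabla h|^{2}\leq\frac{9}{16}+2y-y^{2},
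\end{align*}
where the inequality comes from \eqref{gradh}. We claim that, almost everywhere,
\begin{align}\label{pointwise}
\Big(b-\frac54\Big)|\nabla h|^{2}\leq S:=2\lambda h^{5/2}-\lambda^{2}-1-\frac52(h^{2}-1).
\end{align}
Taylor's formula gives $(1-y)^{7/2}\geq1-\frac72y+\frac{35}{8}y^{2}-\frac{35}{16}y^{3}$, and hence
\begin{align*}
S\geq\frac{71}{16}y^{2}-\frac{41}{16}y^{3}-\frac{37}{32}y^{4}\geq0.
\end{align*}
This proves \eqref{pointwise} where $b\leq\frac54$. Where $b>\frac54$ we have $0<y<\frac23$, and
\begin{align*}
S-\Big(b-\frac54\Big)|\nabla h|^{2}&\geq\frac{3}{128}-\frac{83}{192}y+\frac{1249}{512}y^{2}-\frac{25}{12}y^{3}-\frac{15}{16}y^{4}\\
&\geq\frac{3}{128}-\frac{83}{192}y+\frac{1249}{512}y^{2}-\frac{65}{24}y^{3}\\
&\geq\frac{65}{2916}-\frac{845}{1944}y+\frac{65}{27}y^{2}-\frac{65}{24}y^{3}=\frac{65}{24}\Big(\frac23-y\Big)\Big(y-\frac19\Big)^{2}\geq0.
\end{align*}
The third inequality holds coefficient by coefficient. This proves \eqref{pointwise}.

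Let $N=\av{\lambda h^{5/2}}$. The function $x\mapsto(5x^{7/4}-x^{9/4})/4$ is convex on $[0,\frac{25}{16}]$, so $N\geq1$ by Jensen's inequality applied to $x=h^{2}$. Averaging \eqref{pointwise}, we find
\begin{align*}
\av{\lambda^{2}+b|\nabla h|^{2}}\leq2N-1+\gamma G\leq N^{2}(1+\gamma G).
\end{align*}
Lemma \ref{lem:test} now gives $t\geq(1+\gamma G)^{-1}$. \qed

\subsection{Stability: proof of Theorem \ref{thm:iso}}

Here the constants depend only on $d$. Let $M=\max h$ and $\delta=M-\min h$. By \eqref{gradh} and our normalization, $1\leq M\leq\sqrt{2d}$ and $|\nabla h|^{2}\leq2M\delta$. So $h$ is within $\delta/3$ of its maximum on a spherical cap of radius $c\sqrt\delta$, and within $\delta/3$ of its minimum on another such cap. Poincar\'e's inequality on the sphere gives
\begin{align}\label{Gdelta}
G\geq\av{(h-\av{h})^{2}}\geq c\,\delta^{\frac{d+3}{2}}\geq c\,\vartheta(K)^{\frac{d+3}{2}}.
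\end{align}
Fix $\delta_{0}\in(0,1)$ so small that $\gamma'=\frac{d+2}{2d(1-\delta_{0})^{2}}<\gamma$.

If $\delta\leq\delta_{0}$, then $h\geq1-\delta_{0}$, and Lemma \ref{lem:test} with $\lambda=1$ gives $t\geq(1+\gamma'G)^{-1}\geq e^{-\gamma'G}$. By \eqref{s2}, $t\geq(1+(\gamma-\gamma')G)s_{2}^{d+2}$. The theorem then follows from \eqref{Gdelta}.

If $\delta>\delta_{0}$, then $G\geq c$ by \eqref{Gdelta}. Proposition \ref{prop:iso} and \eqref{s2} give
\begin{align*}
\frac{t}{s_{2}^{d+2}}\geq\min\Big\{\frac{e^{\gamma G}}{1+\gamma G},\,1+10^{-4}\Big\}\geq1+c'
\end{align*}
for some $c'>0$. This suffices because $\vartheta\leq1$. \qed

\section{The shape of large cells}\label{sec:shapes}

\subsection{Intrinsic volumes of order at least two: proof of Theorem \ref{thm:kendall}}

The sets $\{s_{j}\geq1\}$ and $\{s_{j}\geq1,\ \vartheta\geq\epsilon\}$ are closed in $\overline{\cK}$. By Theorem \ref{thm:iso}, $J\geq J(B)$ on the first and $J\geq(1+c_{d}\epsilon^{(d+3)/2})J(B)$ on the second. Theorem \ref{thm:ldp} gives the corresponding upper bounds on their probabilities. Since $\cZ\supset RB$ implies $s_{j}(\cZ)\geq R$, \eqref{low} with $K=B$ gives the matching lower bound for the first set. Dividing the two estimates gives the conditional bound. \qed

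\subsection{The mean width: proof of Theorem \ref{thm:width}}

By Lemma \ref{lem:J} and \eqref{coercive}, the minimum $J_{1}$ is attained and positive, and $\mathcal{M}$ is a compact subset of $\cK$.

We show that $J_{1}<J(B)$. Let $P$ be a homogeneous harmonic polynomial of degree $k>\frac{d+1}{2}$ with $\av{P^{2}}=1$. For small $\epsilon>0$, the restriction of $1+\epsilon P$ to $\mathbb{S}^{d-1}$ is the support function of some $K\in\cK$, and $s_{1}(K)=1$. Let $U=\frac12F(K)$. The vector field $E(x)=(x-\epsilon\nabla P(x))/d$ has divergence $1$. Hence, for $u\in C_{c}^{\infty}(U)$,
\begin{align*}
2\int u-\int|\nabla u|^{2}=-2\int E\cdot\nabla u-\int|\nabla u|^{2}\leq\int_{U}|E|^{2}.
\end{align*}
Write $\omega=d\kappa_{d}$. In polar coordinates,
\begin{align*}
\frac1\omega\int_{U}|x|^{2}=\frac{1}{d+2}+\frac{d+1}{2}\epsilon^{2}+O(\epsilon^{3}),\quad\frac1\omega\int_{U}P=\epsilon+O(\epsilon^{2}),\quad\frac1\omega\int_{U}|\nabla P|^{2}=k+O(\epsilon).
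\end{align*}
Since $x\cdot\nabla P=kP$, we conclude that for small $\epsilon$
\begin{align*}
\frac{J(K)}{J(B)}=\frac{T(U)}{T(B_{1})}\leq1+(d+2)\Big(\frac{d+1}{2}-k\Big)\epsilon^{2}+O(\epsilon^{3})<1.
\end{align*}

A ball $K\in\cK$ with $s_{1}(K)\geq1$ also has $s_{2}(K)\geq1$. So $J(K)\geq J(B)>J_{1}$ by Theorem \ref{thm:iso}, and $\mathcal{M}$ contains no ball. Being compact, $\mathcal{M}$ is at a positive distance from the set of all balls.

The tail asymptotics follow from \eqref{up} with $a=J_{1}$ and from \eqref{low} with $K\in\mathcal{M}$. Finally, let $\mathcal{O}$ be an open neighborhood of $\mathcal{M}$. The infimum of $J$ over the compact set $\{s_{1}\geq1\}\setminus\mathcal{O}$ is strictly larger than $J_{1}$. By \eqref{up}, the conditional probability that $\cZ/R\notin\mathcal{O}$ tends to $0$. \qed

\end{document}
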